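\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\KK}[2]{K\genfrac{(}{)}{0pt}{}{#1}{#2}}
\def\Z{\mathbb{Z}}
\def\bs{\boldsymbol}
\def\vk{{\bs k}}\def\vl{{\bs l}}\def\vs{{\bs s}}\def\vt{{\bs t}}
\def\vm{{\bs m}}\def\vn{{\bs n}}\def\vx{{\bs x}}
\def\vet{{\bs\eta}}\def\vxi{{\bs\xi}}
\def\one{\mathbf{1}}\def\ep{\epsilon}
\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\CC{\mathcal{C}}

\begin{document}

\title{A $q$-Saalsch\"utz sum of arbitrary rank and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized $q$-Saalsch\"utz sum of Schilling and Warnaar relates two
fermionic sums of type A$_1$ and level $N$. We extend it to type A$_{d-1}$,
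with arbitrary dominant weights at both ends and with additional source terms.
For $d=2$ the sources encode an arbitrary partition, and the result is a common
generalization of their sum and their higher-level conjugate Bailey pairs.
Limiting cases give a decomposition of the $q$-supernomial coefficients and
conjugate Bailey pairs labelled by A$_{d-1}\times{}$A$_{N-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Written in terms of $q$-binomial coefficients, Jackson's $q$-analogue of the
Pfaff--Saalsch\"utz theorem \cite[Eq.~(II.12)]{GR} reads
\begin{equation}\label{qS}
\sum_{i=0}^M q^{i(i+\ell)}\qb{L_1+L_2+M-i}{M-i}'\qb{L_1}{i+\ell}'\qb{L_2}{i}'
=\qb{L_1+M}{M+\ell}'\qb{L_2+M+\ell}{M}'.
\end{equation}
Here $(a)_n=(a;q)_n=\prod_{k=0}^{n-1}(1-aq^k)$. We use two kinds of
$q$-binomial,
\[
\qb{m+n}{m}=\frac{(q)_{m+n}}{(q)_m(q)_n}\quad(m,n\in\Z_+),\qquad
\qb{m+n}{m}'=\frac{(q^{n+1})_m}{(q)_m}\quad(m\in\Z_+,\ n\text{ arbitrary}),
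\]
where $\Z_+=\{0,1,\dots\}$ and both are zero otherwise. They agree when
$m+n\in\Z_+$.

Schilling and Warnaar \cite[Theorem 2.1]{SW} extended \eqref{qS} to every level
$N\geq1$, by inserting on both sides a sum governed by the Cartan matrix of
A$_{N-1}$. Their identity is the case $\vs=0$ of \eqref{rank1} below. It
involves only fermionic sums attached to $\mathfrak{sl}_2$. It also lacks the
partition $\lambda$ of their earlier higher-level Bailey lemma \cite{SWB},
which it therefore recovers only for $\lambda=\emptyset$. We know of no later
extension.

Theorem~\ref{main} supplies both the rank and the partition. Its main
consequences are as follows.
\begin{enumerate}
\item The identity of \cite{SW} holds for $\mathfrak{sl}_d$, for all $d\geq2$
and $N\geq 1$. The three outer $q$-binomials on its left-hand side become a
product of $2d-1$ $q$-binomials indexed by two interlacing weights. The
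summation is the case $\rho\in\Z\one$ of a transformation between arbitrary
dominant weights $\kappa$ and $\rho$.
\item For $d=2$ we obtain the identity for every partition $\lambda$ with parts
less than $N$, and with $L_1,L_2$ as free parameters (Section~\ref{sec1}). The
right-hand side acquires an explicit finite alternating sum, which cannot be
omitted.
\item The decomposition of the $q$-multinomials found in \cite{SW} extends to
all $q$-supernomials $T(\bs L,a)$ with $\bs L\in\Z_+^N$
(Section~\ref{secsuper}).
\item The conjugate Bailey pairs of \cite[Corollary 2.1]{SWB} follow for all
$\lambda$. They are the case $d=2$ of a family labelled by $d$, $N$ and $N-1$
arbitrary dominant weights (Section~\ref{secB}).
\end{enumerate}

The proof in \cite{SW} iterates Sears' transformation. We instead split the
identity into a part in base $q$ and a part in base $1/q$. In each part we move
the Pieri operators of the $q$-Whittaker polynomials from one end of the sum to
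the other. The Pieri rules are the only external result needed.

Several ideas behind this proof come from earlier work. The operator $D_1$ of
Section~\ref{secmain} is a form of the generating function of the conserved
quantities of the quantum $Q$-system. Di Francesco and Kedem \cite{DFK} used
these to derive difference equations for graded characters. The Gaussian
pairing of $q$-Whittaker polynomials, which is the case $N=1$ of our bilinear
form, is central to the work of Cherednik and Feigin \cite{CF}. The relation
between the Baxter operator of the $q$-Toda chain and the Dehn twist, studied by
Schrader and Shapiro \cite{SS}, is the model for Lemma~\ref{move}. The splitting
into two bases resembles the factorization into holomorphic blocks \cite{BDP}.

One restriction remains. For $d\geq3$ the sources in Theorem~\ref{main} are
multiples of the first fundamental weight. We treat arbitrary dominant sources
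only in the Bailey limit. For $d=2$ this is no restriction.

\section{A $q$-Saalsch\"utz identity of type A$_{d-1}$}\label{secmain}

Fix $d\geq2$ and $N\geq1$. Let $\ep_1,\dots,\ep_d$ be the standard basis of
$\Z^d$, and put $\ep_I=\sum_{i\in I}\ep_i$ and $\one=(1,\dots,1)$. For a vector
$x$ we write $|x|$ for the sum of its entries, $x^2=x\cdot x$, and
\[
\Delta_a(x)=x_a-x_{a+1},\qquad S_a(x)=x_1+\dots+x_a,\qquad S_0(x)=0 .
\]
Let $P_+$ be the set of weakly decreasing vectors in $\Z^d$. We write
$\kappa\succ\nu$ if
$\kappa_1\geq\nu_1\geq\kappa_2\geq\dots\geq\kappa_d\geq\nu_d$.

For $x,y\in\Z^d$ set
\[
F(x,y)=\delta_{|y|,0}\prod_{a=1}^{d-1}\qb{\Delta_a(x)+S_a(y)}{\Delta_a(x)}.
\]
For $x\in P_+$ and arbitrary $y$ with $|y|=0$, let $F'(x,y)$ be the same product
with primed $q$-binomials. For $\kappa\succ\nu$ and $|y+v|=0$ set
\[
B(\kappa,\nu;y,v)=
\prod_{i=1}^d\qb{\kappa_i-\nu_i+S_i(y)+S_{i-1}(v)}{\kappa_i-\nu_i}'\,
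\prod_{i=1}^{d-1}\qb{\nu_i-\kappa_{i+1}+S_i(y+v)}{\nu_i-\kappa_{i+1}}'.
\]

A path $\vx:\nu\to\rho$ is a sequence $(x^0,\dots,x^N)$ in $\Z^d$ with $x^0=\nu$
and $x^N=\rho$. Its steps are $p^j=x^j-x^{j-1}$ for $1\leq j\leq N$. Given
$\vs,\vt,\vk,\vl\in\Z_+^{N-1}$, put
\[
s_j(\vk)=s_j-k_j+k_{j+1},\qquad t_j(\vl)=t_j-l_j+l_{j+1}\qquad(0\leq j\leq N),
\]
where entries with index outside $\{1,\dots,N-1\}$ are zero. The weight of a
path is
\[
\Omega_{\vk,\vl}(\vx)=
q^{\frac12\sum_{j=1}^N(p^j)^2-\sum_{j=0}^{N-1}t_j(\vl)x^j_1}
\prod_{j=1}^{N-1}F\bigl(x^j,\,p^{j+1}-p^j+(s_j(\vk)+t_j(\vl))\ep_1\bigr).
\]
Finally, $\qb{\vs}{\vk}=\prod_j\qb{s_j}{k_j}$, and a subscript $1/q$ indicates
a change of base.

\begin{theorem}\label{main}
Let $M\in\Z_+$, $\kappa,\rho\in P_+$ and $\vs,\vt\in\Z_+^{N-1}$ be such that
\[
c=\frac1N\Bigl(|\rho|-|\kappa|+M+\sum_{j=1}^{N-1}(N-j)(s_j+t_j)\Bigr)
\]
is an integer. Let $h$ be a parameter, and let $\alpha,\beta$ be vectors of $d$
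parameters subject only to $|\alpha|=-c$ and $|\beta|=c-|\vs|-|\vt|$. Then
\begin{align}\label{sum}
&\sum_{\substack{\nu\prec\kappa\\|\kappa-\nu|=M}}\ \sum_{\vx:\nu\to\rho}
B(\kappa,\nu;\alpha+h\one,p^1-h\one)\,\Omega_{0,0}(\vx)\,F'(\rho,\beta-p^N)\\
&\quad=\sum_{\vk,\vl}(-q^{h+1/2})^{|\vk|}(-q^{-1/2})^{|\vl|}
\qb{\vs}{\vk}\qb{\vt}{\vl}_{1/q}
\sum_{\substack{\tau\succ\rho\\|\tau-\rho|=M-|\vk|-|\vl|}}\
\sum_{\vx:\kappa\to\tau}\notag\\
&\qquad\quad F'\bigl(\kappa,\alpha+p^1+(k_1+l_1)\ep_1\bigr)\,
\Omega_{\vk,\vl}(\vx)\,B(\tau,\rho;h\one-p^N,\beta-h\one).\notag
\end{align}
\end{theorem}

The sums run over paths of nonzero weight. For these, the factors
$\delta_{|y|,0}$ force
\begin{equation}\label{steps}
|p^j|=c-\sum_{i<j}(s_i+t_i)-k_j-l_j ,
\end{equation}
with $\vk=\vl=0$ on the left. Hence the arguments of $B$ and $F'$ satisfy the
required conditions. Both sides of \eqref{sum} are Laurent polynomials in
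$q^{1/2}$, $q^h$, $q^{\alpha_a}$ and $q^{\beta_a}$, with coefficients rational
in $q$.

Write the $q$-binomials in $\Omega_{0,0}$ as $\qb{m^j_a+n^j_a}{m^j_a}$, with
$m^j_a=\Delta_a(x^j)$ and $n^j_0=n^j_d=0$. Then
\[
2(m^j_a+n^j_a)=m^{j-1}_a+m^{j+1}_a+n^j_{a-1}+n^j_{a+1}+\delta_{a,1}(s_j+t_j).
\]
This is the $(\vm,\vn)$-system of the level-$N$ fermionic forms of type
A$_{d-1}$; see \cite{HKOTY}. When $\vs=\vt=0$ the sum over $\vk,\vl$ disappears.
When $\rho\in\Z\one$, the factor $F'(\rho,\cdot)$ equals $1$, only one $\tau$
occurs for each $\vk,\vl$, and $B(\tau,\rho;\cdot,\cdot)$ is a single
$q$-binomial. For $d=2$ and $N=1$, \eqref{sum} is a transformation of Sears type
between two single sums of four $q$-binomials.

\begin{proof}[Proof of Theorem~\ref{main}]
We first introduce a sum in which $q$ and $1/q$ play symmetric roles. Let
$\kappa,\bar\kappa,\rho,\bar\rho\in P_+$. Let $\vxi=(\xi^0,\dots,\xi^N)$ and
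$\bar\vxi=(\bar\xi^0,\dots,\bar\xi^N)$ be arbitrary sequences in $\Z^d$. For a
path put $p^0=p^{N+1}=0$ and
\[
y^j=p^{j+1}-p^j+\xi^j+\bar\xi^j\qquad(0\leq j\leq N).
\]
Define
\begin{equation}\label{K}
\KK{\kappa,\rho,\vxi}{\bar\kappa,\bar\rho,\bar\vxi}
=\sum_{\vx:\kappa+\bar\kappa\to\rho+\bar\rho}
q^{\frac12\sum_{j=1}^N(p^j)^2-\sum_{j=0}^N\xi^j\cdot x^j
+\bar\kappa\cdot y^0+\bar\rho\cdot y^N}\prod_{j=1}^{N-1}F(x^j,y^j).
\end{equation}
This sum is finite. In a nonzero term each $x^j$ lies in $P_+$, the conditions
$|y^j|=0$ determine $|x^j|$, and the conditions $y^j_1\geq0$ bound $x^j_1$ from
above.

Replacing $q$ by $1/q$ multiplies $F(x,y)$ by
$q^{-\sum_a\Delta_a(x)S_a(y)}=q^{-x\cdot y}$. Moreover,
\[
\sum_{j=0}^Nx^j\cdot y^j
=-\sum_{j=1}^N(p^j)^2+\sum_{j=0}^N(\xi^j+\bar\xi^j)\cdot x^j .
\]
It follows, term by term, that
\begin{equation}\label{sym}
\KK{\kappa,\rho,\vxi}{\bar\kappa,\bar\rho,\bar\vxi}\bigg|_{q\to1/q}
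=\KK{\bar\kappa,\bar\rho,\bar\vxi}{\kappa,\rho,\vxi}.
\end{equation}

For the next two lemmas we fix the lower row of $K$, with
$\bar\xi^1,\dots,\bar\xi^{N-1}\in P_+$, and omit it from the notation. Let
$X_{j,i}$ act on functions of $\vxi$ by the shift $\xi^j\to\xi^j+\ep_i$. These
operators commute. Put
\[
Y_{j,i}=q^{1/2}X_{j-1,i}X_{j,i}^{-1},\qquad U_{j,a}=1-X_{j,a+1}X_{j,a}^{-1}.
\]
For $I\subseteq\{1,\dots,d\}$ define subsets of $\{1,\dots,d-1\}$ by
\[
I^+=\{a:a\in I,\ a+1\notin I\},\qquad I^-=\{a:a\notin I,\ a+1\in I\}.
\]
Thus $\Delta_a(\ep_I)=\pm1$ for $a\in I^\pm$, and $\Delta_a(\ep_I)=0$ otherwise.
For $1\leq j\leq N$ and an indeterminate $w$ let
\[
R^+_{j,I}=\prod_{i\in I}wY_{j,i}\prod_{a\in I^+}U_{j-1,a},\qquad
R^-_{j,I}=\prod_{i\in I}wY_{j,i}\prod_{a\in I^-}U_{j,a}.
\]
The action of these operators on the summand of \eqref{K} can be read off from
the definition.
\begin{itemize}
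\item[(a)] The operator $\prod_{i\in I}Y_{j,i}$ replaces $p^j$ by $p^j+\ep_I$ in
$(p^j)^2$, $y^{j-1}$ and $y^j$, and changes nothing else.
\item[(b)] The operators $U_{0,a}$ and $U_{N,a}$ multiply the summand by
$1-q^{\Delta_a(\kappa)}$ and $1-q^{\Delta_a(\rho)}$, respectively.
\item[(c)] For $0<j<N$, the operator $U_{j,a}$ replaces the $a$th factor
$\qb{m+n}{m}$ of $F(x^j,y^j)$ by
\begin{equation}\label{pascal}
\qb{m+n}{m}-q^m\qb{m+n-1}{m}=\qb{m+n-1}{m-1}+\delta_{m,0}\delta_{n,0}.
\end{equation}
\end{itemize}

\begin{lemma}\label{site}
If $0<j<N$ and $\xi^j\in P_+$, then
$(R^+_{j+1,I}K)(\vxi)=q^{-\xi^j\cdot\ep_I}(R^-_{j,I}K)(\vxi)$.
\end{lemma}

\begin{proof}
Expand both sides by (a) and (c). The second argument of $F(x^j,\cdot)$ becomes
\[
y=x^{j-1}-2x^j+x^{j+1}\pm\ep_I+\xi^j+\bar\xi^j,
\]
and \eqref{pascal} is applied for $a\in I^\pm$. The upper sign refers to the
left-hand side.

We claim that the Kronecker deltas in \eqref{pascal} do not contribute. In a
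nonzero term we have $x^{j\pm1}\in P_+$, $|y|=0$ and $S_b(y)\geq0$ for all $b$.
Suppose that $a\in I^\pm$ and $\Delta_a(x^j)=S_a(y)=0$. Then the formula for $y$
gives $\Delta_a(y)\geq\Delta_a(\pm\ep_I)=1$. On the other hand,
\[
\Delta_a(y)=2S_a(y)-S_{a-1}(y)-S_{a+1}(y)\leq0,
\]
a contradiction.

So on each side the effect of the $U$'s is to lower $\Delta_a(x^j)$ by one for
$a\in I^\pm$. Now substitute $x^j\to x^j+\ep_I$ on the left. Its steps
$(p^j,p^{j+1}+\ep_I)$ turn into the steps $(p^j+\ep_I,p^{j+1})$ of the
right-hand side. The lowering on $I^+$ turns into the lowering on $I^-$. The
only other dependence on $x^j$ is through $q^{-\xi^j\cdot x^j}$, which produces
the stated factor.
\end{proof}

For $\kappa\succ\nu$ put
\[
Q(\kappa,\nu)=\prod_{i=1}^d\frac1{(q)_{\kappa_i-\nu_i}}
\prod_{i=1}^{d-1}\frac1{(q)_{\nu_i-\kappa_{i+1}}},\qquad
(q)_\kappa=\prod_{a=1}^{d-1}(q)_{\Delta_a(\kappa)}.
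\]
Let $\vt(\vl)$ denote the sequence $(t_j(\vl)\ep_1)_{j=0}^N$, and let
\[
c_{\vt,\vl}(u)=(-uq^{-1/2})^{|\vl|}\qb{\vt}{\vl}_{1/q}.
\]
If $c_{\vt,\vl}\neq0$, then all members of $\vt(\vl)$ lie in $P_+$.

\begin{lemma}\label{move}
For $\kappa,\rho\in P_+$ and $\vt\in\Z_+^{N-1}$ we have, as power series in $u$,
\begin{multline}\label{star}
\frac1{(q)_\rho}\sum_{\nu\prec\kappa}u^{|\kappa-\nu|}Q(\kappa,\nu)\,
K(\nu,\rho,\vt(0))\\
=\frac1{(q)_\kappa}\sum_{\vl}c_{\vt,\vl}(u)\sum_{\tau\succ\rho}
u^{|\tau-\rho|}Q(\tau,\rho)\,K(\kappa,\tau,\vt(\vl)).
\end{multline}
\end{lemma}

\begin{proof}
The ring $\Lambda$ of symmetric Laurent polynomials in $z_1,\dots,z_d$ over
$\mathbb{Q}(q^{1/2})$ has the basis $\{W_\rho\}_{\rho\in P_+}$. Here $W_\rho$ is
the Macdonald polynomial $P_\rho(z;q,0)$ for $\rho_d\geq0$, and
$W_{\rho+\one}=z_1\cdots z_dW_\rho$. Put $E(w)=\prod_i(1+wz_i)$ and
$H(u)=\prod_i1/(uz_i)_\infty$. The Pieri rules \cite[Ch.~VI, (6.24)]{Mac} at
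$t=0$ state that
\begin{align*}
E(w)W_\rho&=\sum_Iw^{|I|}\prod_{a\in I^-}(1-q^{\Delta_a(\rho)})\,W_{\rho+\ep_I},\\
H(u)W_\rho&=(q)_\rho\sum_{\tau\succ\rho}u^{|\tau-\rho|}Q(\tau,\rho)\,W_\tau .
\end{align*}
In the first rule the coefficient vanishes if $\rho+\ep_I\notin P_+$. For
$V_\kappa=W_{(-\kappa_d,\dots,-\kappa_1)}$ the same rules read
\begin{align*}
E(w)V_\kappa&=\sum_Iw^{|I|}\prod_{a\in I^+}(1-q^{\Delta_a(\kappa)})\,
V_{\kappa-\ep_I},\\
H(u)V_\kappa&=(q)_\kappa\sum_{\nu\prec\kappa}u^{|\kappa-\nu|}Q(\kappa,\nu)\,V_\nu .
\end{align*}
Define a bilinear form on $\Lambda$, extended to $\Lambda[[u]]$, by
\[
\langle V_\kappa,W_\rho\rangle_u
=\sum_{\vl}c_{\vt,\vl}(u)\,K(\kappa,\rho,\vt(\vl)).
\]
Then \eqref{star} says that
$\langle H(u)V_\kappa,W_\rho\rangle_0=\langle V_\kappa,H(u)W_\rho\rangle_u$.
We first prove that
\begin{equation}\label{adj}
\langle E(-u)f,g\rangle_u=\langle f,E(-u)g\rangle_{qu}\qquad(f,g\in\Lambda).
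\end{equation}

Take $w=-u$, and fix $j$ for the moment. Put $\mathsf a_i=wY_{j,i}$ and
$\mathsf b_i=wq^{1/2}X_{j-1,i+1}X_{j,i}^{-1}$, so that
\[
U_{j-1,i}=1-\mathsf b_i/\mathsf a_i,\qquad
U_{j,i}=1-\mathsf b_i/\mathsf a_{i+1}.
\]
Let $D^\pm_i$ be the sum of $R^\pm_{j,I}$ over $I\subseteq\{i,\dots,d\}$, with
any factor $U$ of second index $i-1$ omitted. Thus $D^\pm_{d+1}=1$ and
$D^\pm_d=1+\mathsf a_d$. Separating the terms with $i\notin I$ from those with
$i\in I$ gives, for $i<d$,
\begin{align*}
D_i^+&=D^+_{i+1}+(\mathsf a_iD^+_{i+1}-\mathsf b_iD^+_{i+2}),\\
D_i^-&=(D^-_{i+1}-\mathsf b_iD^-_{i+2})+\mathsf a_iD^-_{i+1}.
\end{align*}
Hence $D_i^+=D_i^-=:D_i$. Let $\A_j(\vl)$, $\B_j(\vl)$ and $\CC_j(\vl)$ be the
values at $\vxi=\vt(\vl)$ of $D_2K$, $-\mathsf b_1D_3K$ and $\mathsf a_1D_2K$.
The case $i=1$ shows that, at this point,
\begin{align*}
\sum_{1\notin I}R^+_{j,I}K&=\A_j,&\sum_{1\in I}R^+_{j,I}K&=\B_j+\CC_j,\\
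\sum_{1\notin I}R^-_{j,I}K&=\A_j+\B_j,&\sum_{1\in I}R^-_{j,I}K&=\CC_j.
\end{align*}
For $0<j<N$ and $c_{\vt,\vl}\neq0$, Lemma~\ref{site} therefore gives
\begin{equation}\label{ABC}
\A_{j+1}=\A_j+\B_j,\qquad \B_{j+1}+\CC_{j+1}=q^{-t_j(\vl)}\CC_j .
\end{equation}
Let $\bs e_j$ be the $j$th unit vector of $\Z^{N-1}$. The definitions of
$\mathsf a_1$ and $c_{\vt,\vl}$ give
\begin{equation}\label{shift}
\begin{gathered}
\CC_j(\vl)=-uq^{1/2}\A_j(\vl+\bs e_j),\\
(1-q^{l_j+1})\,c_{\vt,\vl+\bs e_j}(u)
=uq^{l_j+1/2}(1-q^{l_j-t_j})\,c_{\vt,\vl}(u).
\end{gathered}
\end{equation}

Now set, for $1\leq j\leq N$,
\[
\Theta_j=\sum_{\vl}c_{\vt,\vl}(u)\,q^{l_1+\dots+l_{j-1}}
\bigl(\A_j+q^{l_j}(\B_j+\CC_j)\bigr)(\vl).
\]
Replacing $\kappa$ by $\kappa-\ep_I$ in \eqref{K} changes $p^1$ to $p^1+\ep_I$
and produces the factor $q^{\xi^0\cdot\ep_I}$, where $\xi^0=l_1\ep_1$. Replacing
$\rho$ by $\rho+\ep_I$ changes $p^N$ to $p^N+\ep_I$ and produces no factor,
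since $\xi^N=0$. By (a), (b) and the Pieri rules for $E$,
\[
\Theta_1=\langle E(-u)V_\kappa,W_\rho\rangle_u,\qquad
\Theta_N=\langle V_\kappa,E(-u)W_\rho\rangle_{qu}.
\]
By \eqref{ABC} and the relation $l_{j+1}-t_j(\vl)=l_j-t_j$,
\[
\Theta_j-\Theta_{j+1}=\sum_{\vl}c_{\vt,\vl}(u)\,q^{l_1+\dots+l_{j-1}}
\bigl((1-q^{l_j})\A_j(\vl)+q^{l_j}(1-q^{l_j-t_j})\CC_j(\vl)\bigr).
\]
By \eqref{shift}, the second term at $\vl$ cancels the first term at
$\vl+\bs e_j$. The first term vanishes for $l_j=0$, and the second for
$l_j=t_j$. Hence $\Theta_j=\Theta_{j+1}$, which proves \eqref{adj}.

Finally, let $\phi(u)=\langle f/H(u),H(u)g\rangle_u$. Since $H(qu)=E(-u)H(u)$,
equation \eqref{adj} gives
\[
\phi(u)=\langle E(-u)f/H(qu),H(u)g\rangle_u
=\langle f/H(qu),H(qu)g\rangle_{qu}=\phi(qu).
\]
So the power series $\phi$ is constant, that is,
$\langle f/H(u),H(u)g\rangle_u=\langle f,g\rangle_0$. By linearity this holds
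for $f\in\Lambda[[u]]$. Taking $f=H(u)V_\kappa$ and $g=W_\rho$ proves the lemma.
\end{proof}

We return to the theorem. Write $\bar Q$, $\bar c$ and $(\bar q)$ for $Q$, $c$
and $(q)$ in base $1/q$. The $q$-binomial theorem takes the form
\[
\qb{m+n}{m}'=\sum_{k=0}^m\frac{q^{kn}}{(q)_{m-k}(\bar q)_k}.
\]
Apply it to each factor of $F'$ and $B$, and use summation by parts in the
exponent. This yields
\begin{align}
F'(\rho,y)&=\sum_{\rho'+\bar\rho=\rho}
\frac{q^{\bar\rho\cdot y}}{(q)_{\rho'}(\bar q)_{\bar\rho}},\label{Fex}\\
B(\kappa,\nu;y,v)&=
\sum_{\substack{\kappa'+\bar\kappa=\kappa,\ \nu'+\bar\nu=\nu\\
\kappa'\succ\nu',\ \bar\kappa\succ\bar\nu}}
q^{\bar\kappa\cdot y+\bar\nu\cdot v}\,Q(\kappa',\nu')\,\bar Q(\bar\kappa,\bar\nu).
\label{Bex}
\end{align}
All summation variables lie in $P_+$. In \eqref{Fex} we require $\bar\rho_d=0$.
In \eqref{Bex} we require either $\bar\kappa_d=0$ or $\bar\nu_d=0$; the choice
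is immaterial because $|y+v|=0$.

Insert these expansions into the left-hand side of \eqref{sum}. It becomes the
coefficient of $u^M$ in
\[
\sum\frac{q^{\alpha\cdot\bar\kappa+\beta\cdot\bar\rho}}
{(q)_{\rho'}(\bar q)_{\bar\rho}}
\sum_{\substack{\nu'\prec\kappa'\\ \bar\nu\prec\bar\kappa}}
u^{|\kappa'-\nu'|}(uq^h)^{|\bar\kappa-\bar\nu|}
Q(\kappa',\nu')\bar Q(\bar\kappa,\bar\nu)\,
\KK{\nu',\rho',\vt(0)}{\bar\nu,\bar\rho,\vs(0)}.
\]
The outer sum is over the finitely many decompositions
$\kappa=\kappa'+\bar\kappa$ and $\rho=\rho'+\bar\rho$ in $P_+$ with
$\bar\kappa_d=\bar\rho_d=0$.

Apply Lemma~\ref{move} to the upper row of $K$. By \eqref{sym} we may then apply
it to the lower row, in base $1/q$ and with $uq^h$ in place of $u$. This is
allowed because the members of $\vt(\vl)$ lie in $P_+$. The result is
\begin{multline*}
\sum_{\vk,\vl}\bar c_{\vs,\vk}(uq^h)\,c_{\vt,\vl}(u)
\sum\frac{q^{\alpha\cdot\bar\kappa+\beta\cdot\bar\rho}}
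{(q)_{\kappa'}(\bar q)_{\bar\kappa}}\\
\times\sum_{\substack{\tau'\succ\rho'\\ \bar\tau\succ\bar\rho}}
u^{|\tau'-\rho'|}(uq^h)^{|\bar\tau-\bar\rho|}
Q(\tau',\rho')\bar Q(\bar\tau,\bar\rho)\,
\KK{\kappa',\tau',\vt(\vl)}{\bar\kappa,\bar\tau,\vs(\vk)}.
\end{multline*}
Here $\bar c_{\vs,\vk}(uq^h)=(-uq^{h+1/2})^{|\vk|}\qb{\vs}{\vk}$. The summand of
the last $K$ is
\[
\Omega_{\vk,\vl}(\vx)\,
q^{\bar\kappa\cdot(p^1+(k_1+l_1)\ep_1)-\bar\tau\cdot p^N}.
\]
Take the coefficient of $u^M$, put $\tau=\tau'+\bar\tau$, and sum over the
barred weights by \eqref{Fex} and \eqref{Bex}. This gives the right-hand side of
\eqref{sum}.
\end{proof}

\section{The rank-one case}\label{sec1}

We now express the case $d=2$, $\vt=0$, $\rho\in\Z\one$ in the notation of
\cite{SW}. Let $C$ be the Cartan matrix of A$_{N-1}$. Let $\lambda$ be a
partition with $s_j$ parts equal to $N-j$ for $1\leq j<N$, so that
$|\lambda|=\sum_j(N-j)s_j$. Let $\ell\in\Z$ and $\sigma\in\{0,1\}$ be such that
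$\ell+|\lambda|+\sigma N$ is even. We write $\sum^{(b)}_{\vn}$ for a sum over
those $\vn\in\Z^{N-1}$ for which
\[
\frac{b-|\lambda|+\sigma N}{2N}+(C^{-1}\vn)_1\in\Z .
\]
For $N=1$ such a sum consists of a single term. The numbers $m_j$ and $\mu_j$
are determined from $\vn$ and $\vet$ by
\begin{align}
m_j+n_j&=\tfrac12(m_{j-1}+m_{j+1}+s_j),&m_0&=2i+\ell,&m_N&=0,\label{mn}\\
\mu_j+\eta_j&=\tfrac12(\mu_{j-1}+\mu_{j+1}+s_j),&\mu_0&=M+\ell,&\mu_N&=M,
\label{mueta}
\end{align}
for $1\leq j<N$. For $1\leq j\leq N$ put
\[
\theta_j=L_2+\tfrac12(\ell+s_1+\dots+s_{j-1}+\mu_{j-1}-\mu_j).
\]

\begin{corollary}\label{cor1}
For $M\in\Z_+$ and arbitrary $L_1,L_2$,
\begin{align}\label{rank1}
&\sum_{i=0}^Mq^{i(i+\ell)/N}\qb{L_1+L_2+M-i}{M-i}'\\
&\qquad\times\sum_{\vn}^{(2i+\ell)}q^{\vn C^{-1}(\vn-\vs)}\qb{\vm+\vn}{\vn}
\qb{L_1+\frac12m_1}{i+\ell}'\qb{L_2+\frac12m_1}{i}'\notag\\
&=\sum_{\vet}^{(\ell)}q^{\vet C^{-1}(\vet-\vs)}
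\qb{L_1+\frac12(M+\mu_1)}{M+\ell}'
\sum_{\vk}\qb{M-|\vk|+\theta_N}{M-|\vk|}'\notag\\
&\qquad\times\prod_{j=1}^{N-1}(-1)^{k_j}q^{\binom{k_j+1}2+k_j\theta_j}
\qb{s_j}{k_j}\qb{\mu_j-k_1-\dots-k_j+\eta_j}{\eta_j}.\notag
\end{align}
\end{corollary}

\begin{proof}
Both sides vanish if $M+\ell<0$. Otherwise apply Theorem~\ref{main} with $d=2$,
$\vt=0$ and
\begin{gather*}
\kappa=(M+\ell,0),\qquad \rho=\tfrac12(\ell-|\lambda|+\sigma N)\one,\\
h=L_2+\tfrac12(\ell+\sigma),\qquad \alpha_1=L_1-\tfrac12(\ell+\sigma).
\end{gather*}
Then $c=\sigma$. Put $c_j=\sigma-s_1-\dots-s_{j-1}$. For $v\in\Z^2$ we have
$v_1=\frac12(|v|+\Delta_1(v))$ and $v^2=\frac12(|v|^2+\Delta_1(v)^2)$. We also
need
\begin{equation}\label{quad}
\frac14\sum_{j=1}^N(m_j-m_{j-1})^2
=\vn C^{-1}(\vn-\vs)+\frac14\vs C^{-1}\vs+\frac{(m_0-m_N)^2}{4N},
\end{equation}
and the same formula for $\mu_j$ and $\vet$. It holds because $m_j$ is the sum
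of $(C^{-1}(\vs-2\vn))_j$ and the linear function interpolating $m_0$ and $m_N$.

On the left of \eqref{sum} write $\nu=(i+\ell,-i)$ and $m_j=\Delta_1(x^j)$. By
\eqref{steps}, $|p^j|=c_j$. The paths thus correspond to the solutions of
\eqref{mn} with $\vn\in\Z^{N-1}$ and $m_1\equiv\ell+\sigma\pmod2$. Solving
\eqref{mn} for $m_1$ shows that this congruence is the restriction in
$\sum^{(2i+\ell)}$. Since $p^1_1=\frac12(\sigma+m_1-2i-\ell)$, the factor $B$ is
the product of the three primed $q$-binomials on the left of \eqref{rank1}. The
exponent of $q$ is $\frac14\sum c_j^2$ plus \eqref{quad}.

On the right we have $\tau=\rho+(M-|\vk|)\ep_1$ and $|p^j|=c_j-k_j$. Write
$\Delta_1(x^j)=\mu_j-k_1-\dots-k_j$. For every $\vk$ this gives the system
\eqref{mueta} with $\mu_1\equiv M+\ell+\sigma\pmod2$, which is the restriction
in $\sum^{(\ell)}$. Moreover $p^j_1=h-\theta_j-k_j$. Hence $F'$ and $B$ are the
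two primed $q$-binomials on the right of \eqref{rank1}. The exponent of $q$ is
\begin{multline*}
(h+\tfrac12)|\vk|+\frac14\sum_j
\bigl((c_j-k_j)^2+(\mu_j-\mu_{j-1}-k_j)^2\bigr)\\
=\frac14\sum_j\bigl(c_j^2+(\mu_j-\mu_{j-1})^2\bigr)
+\sum_j\Bigl(\binom{k_j+1}2+k_j\theta_j\Bigr).
\end{multline*}
Use \eqref{quad} again, and cancel $q$ to the power
$\frac14\sum c_j^2+\frac14\vs C^{-1}\vs+\ell^2/4N$.
\end{proof}

For $\lambda=\emptyset$ only $\vk=0$ occurs. If in addition $L_1,L_2\geq0$ and
$L_1,L_2\in\Z+\frac12(\ell+\sigma)$, the primes can be dropped, and
\eqref{rank1} is \cite[Theorem 2.1]{SW}. For $\lambda=\emptyset$ the passage to
arbitrary $L_1,L_2$ is only polynomial continuation.

For general $\lambda$ the terms with $\vk\neq0$ are needed. Take $N=2$,
$s_1=M=\sigma=1$ and $\ell=-1$. Then \eqref{rank1} reads
\[
\qb{L_2}{1}'=\qb{L_2+1}{1}'-q^{L_2},
\]
where the last term comes from $k_1=1$.

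\section{Limiting cases of Theorem~\ref{main}}

\subsection{$q$-Supernomial coefficients}\label{secsuper}

Let $\bs L=(s_{N-1},\dots,s_1,L)\in\Z_+^N$, and let $NL+|\lambda|+\ell$ be even.
After relabelling the summation variables, the $q$-supernomial of
\cite[Section 2.3]{SWS} is
\[
T(\bs L,\ell/2)=q^{-\ell^2/4N}\sum
q^{\sum_{j=1}^N(\theta_j-\frac12(L+s_1+\dots+s_{j-1}))^2}
\qb{L}{\theta_1}\prod_{j=1}^{N-1}\qb{\theta_j+s_j}{\theta_{j+1}}.
\]
The sum is over $\bs\theta\in\Z^N$ with
$|\bs\theta|=\frac12(NL+|\lambda|+\ell)$.

\begin{corollary}
With $\sigma\equiv L\pmod2$ and the system \eqref{mn},
\begin{multline}\label{super}
T(\bs L,\ell/2)=q^{\frac14\vs C^{-1}\vs}\sum_{i\geq0}q^{i(i+\ell)/N}
\sum_{\vn}^{(2i+\ell)}q^{\vn C^{-1}(\vn-\vs)}\qb{\vm+\vn}{\vn}\\
\times\qb{\frac12(L+\ell+m_1)}{i+\ell}\qb{\frac12(L-\ell+m_1)}{i}.
\end{multline}
\end{corollary}

\begin{proof}
Take $L_1=\frac12(L+\ell)$ and $L_2=\frac12(L-\ell)$ in \eqref{rank1}, and let
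$M\to\infty$ with $|q|<1$.

On the left, one of the upper entries $L_1+\frac12m_1$ and $L_2+\frac12m_1$ is
nonnegative. If its $q$-binomial is nonzero and $i,i+\ell\geq0$, then the other
is nonnegative too. So the primes can be dropped. The bound
$Nm_1\leq(N-1)(2i+\ell)+|\lambda|$ then shows that only finitely many $i$
contribute. The first $q$-binomial tends to $1/(q)_L$.

On the right, the $\theta_j$ are integers independent of $M$, and
$\eta_j=\theta_j+s_j-\theta_{j+1}$. This matches the vectors $\vet$ in
$\sum^{(\ell)}$ with the vectors $\bs\theta$ in the definition of $T$. For large
$M$ the primed $q$-binomials have nonnegative upper entries, and they vanish
unless $L-\theta_1\geq0$ and $\theta_N\geq0$. Since
$(L-\theta_1)+|\vet|+\theta_N=L+|\vs|$, the sum stays finite. In the limit, the
sum over $\vk$ is evaluated by the $q$-binomial theorem. The coefficient of
$q^{\vet C^{-1}(\vet-\vs)}$ becomes
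\[
\frac1{(q)_{L-\theta_1}(q)_{\theta_N}}
\prod_{j=1}^{N-1}\frac{(q^{\theta_j+1})_{s_j}}{(q)_{\eta_j}}
=\frac1{(q)_L}\qb{L}{\theta_1}\prod_{j=1}^{N-1}\qb{\theta_j+s_j}{\theta_{j+1}}.
\]
(By descending induction on $j$, the left-hand side vanishes unless all
$\theta_j\geq0$.) Finally,
$\theta_j-\frac12(L+s_1+\dots+s_{j-1})=\frac12(\mu_{j-1}-\mu_j)$, so
\eqref{quad} identifies the exponents.
\end{proof}

For $\vs=0$, equation \eqref{super} is the decomposition of the $q$-multinomial
$T_0^{(N)}$ in \cite[Section 4.1]{SW}.

\subsection{Bailey's lemma}\label{secB}

Two sequences $\gamma,\delta$ form a conjugate Bailey pair relative to $a$ if
\[
\gamma_L=\sum_{i\geq L}\frac{\delta_i}{(q)_{i-L}(aq)_{i+L}}.
\]
Both sides of \eqref{rank1} are polynomials in $q^{L_1}$ and $q^{L_2}$. Setting
these variables to zero removes every term with $\vk\neq0$ and leaves
\begin{multline*}
\sum_{i=0}^M\frac{q^{i(i+\ell)/N}}{(q)_{M-i}(q)_i(q)_{i+\ell}}
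\sum_{\vn}^{(2i+\ell)}q^{\vn C^{-1}(\vn-\vs)}\qb{\vm+\vn}{\vn}\\
=\frac1{(q)_M(q)_{M+\ell}}\sum_{\vet}^{(\ell)}q^{\vet C^{-1}(\vet-\vs)}
\qb{\bs\mu+\vet}{\vet}.
\end{multline*}
Replace $(i,\ell,M)$ by $(i-L,\ell+2L,M-L)$ and reverse the numbering of the
nodes of A$_{N-1}$. The result is \cite[Corollary 2.1]{SWB} for arbitrary
$\lambda$.

In higher rank this limit needs only one application of Lemma~\ref{move}, so the
sources can be arbitrary. For $\lambda^1,\dots,\lambda^{N-1}\in P_+$ put
\[
G(\kappa,\rho)=\sum_{\vx:\kappa\to\rho}q^{\frac12\sum_j(p^j)^2}
\prod_{j=1}^{N-1}F(x^j,p^{j+1}-p^j+\lambda^j).
\]
This is \eqref{K} with $\bar\kappa=\bar\rho=0$, $\vxi=0$ and
$\bar\xi^j=\lambda^j$. By \eqref{adj} with $\vt=0$, multiplication by each
elementary symmetric polynomial is self-adjoint. Hence
$\langle f,g\rangle_0=\langle fg,1\rangle_0$, and $G(\kappa,\rho)$ is a linear
functional of the product $V_\kappa W_\rho$.

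\begin{corollary}
Let $d\geq2$, $N\geq1$, $M,\ell\in\Z_+$ and $r\in\Z$. For $0\leq L\leq M$ put
\begin{align*}
\gamma_L&=\frac{G\bigl(-(M+L+\ell)\ep_d,\ r\one+(M-L)\ep_1\bigr)}
{(q)_{M-L}(q^{\ell+1})_{M+L}},\\
\delta_L&=\frac{G\bigl(-(M-L)\ep_{d-1}-(M+L+\ell)\ep_d,\ r\one\bigr)}{(q)_{M-L}},
\end{align*}
and put $\gamma_L=\delta_L=0$ for $L>M$. Then $(\gamma,\delta)$ is a conjugate
Bailey pair relative to $q^\ell$.
\end{corollary}

\begin{proof}
Take the coefficient of $u^{M-L}$ in \eqref{star}, with $\vt=0$,
$\kappa=-(M+L+\ell)\ep_d$ and $\rho=r\one$. On the right only
$\tau=\rho+(M-L)\ep_1$ occurs, and $Q(\tau,\rho)=1/(q)_{M-L}$. On the left
$\nu=-(M-i)\ep_{d-1}-(M+i+\ell)\ep_d$ with $L\leq i\leq M$, and
\[
Q(\kappa,\nu)=\frac1{(q)_{M-i}(q)_{i+L+\ell}(q)_{i-L}}.
\]
Multiplying by $(q)_\ell$ gives the claim.
\end{proof}

For $d=2$ these are the pairs of \cite[Corollary 2.1]{SWB}, up to a factor
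independent of $L$.

\end{document}
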